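\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\PSL}{\mathrm{PSL}_2(\Z)}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{On Jones' Subgroup, Commensurators and Generation in R. Thompson's Group $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikkel and Ren proved that Jones' subgroup $\vec{T}$ is its own commensurator in Thompson's group $T$, and that it is closed in the sense of the Stallings 2-core. We bound the commensurators of general subgroups of $T$ in a way that contains their theorem. It follows that a finitely generated closed subgroup has finite index in its commensurator, so that its quasiregular representation is a finite sum of irreducibles, exactly when it has finitely many finite orbits on the circle. For $\vec{T}$ itself we prove more: any nontrivial normal subgroup of $\vec{T}$ and any element outside $\vec{T}$ together generate $T$. This comes from a necessary and sufficient condition for a subgroup to be all of $T$. We also use the condition to show that the generation problem in $T$ is decidable, and to find maximal subgroups of $T$ that are not closed.
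\end{abstract}

\tableofcontents

\section{Introduction}

Thompson's group $T$ consists of the orientation preserving piecewise linear homeomorphisms of the circle $S^1=\R/\Z$ that preserve the set of dyadic points, have finitely many breakpoints, all dyadic, and have slopes in $2^\Z$ \cite{cfp}. The stabilizer of $0$ is Thompson's group $F$. Jones \cite{j14} built unitary representations of these groups from planar algebras, and found the subgroups $\vec F$ and $\vec T$ as stabilizers of a vacuum vector.

Golan and Sapir showed that $\vec F$ is its own commensurator in $F$ \cite{gsa}, and determined the subgroups of $F$ that contain it \cite{gsb}. Nikkel and Ren \cite{nr} described $\vec T$ by sums of binary digits and deduced that it is its own commensurator in $T$, so that $\ell^2(T/\vec T)$ is irreducible. They also carried the Stallings 2-core over to $T$, and showed that $\vec T$ is closed. Here the closure $C(H)$ of a subgroup $H$ is the group of elements of $T$ that are piecewise in $H$, and $H$ is closed if $C(H)=H$. Their core can show that a subgroup is proper, but it does not decide whether it is.

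In $F$, Golan used the core to solve the generation problem \cite{g1}. She also proved that every maximal subgroup of infinite index is closed \cite{g2}, and that the core detects whether a subgroup contains $[F,F]$ \cite{g3}. In Thompson's group $V$, maximal subgroups have been constructed from the related notion of a type system by Belk, Bleak, Quick and Skipper \cite{bbqs} and by Matui \cite{mat}. We know of no generation criterion of this kind for $T$.

In this paper we improve the commensurator theorem of \cite{nr} in two ways. The first is to extend it to general subgroups. Theorem \ref{bound} bounds the commensurator of any subgroup without a finite orbit, and for $\vec T$ it gives the theorem of \cite{nr}. Theorem \ref{fg} shows that the commensurator of a finitely generated subgroup $H$ lies in $C(H)$ up to finite index if and only if $H$ has finitely many finite orbits. Corollary \ref{reps} then determines all finitely generated closed subgroups $H$ for which $\ell^2(T/H)$ is a finite sum of irreducibles. This is an analogue for $T$ of Greenberg's theorem on commensurators in free groups, which Stallings reproved with his cores \cite{st}.

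The second is to strengthen the conclusion. By Theorem \ref{jones}, an element outside $\vec T$ generates $T$ together with any nontrivial normal subgroup of $\vec T$, and so together with any subgroup of finite index in $\vec T$. In particular $\vec T$ is maximal, a consequence which can also be derived from \cite{gsb}. The theorem holds for an analogue $\vec T_p$ of $\vec T$ for every prime $p$.

Theorem \ref{jones} rests on Theorem \ref{gen}, which says that $H=T$ if and only if $C(H)=T$, one prescribed pair of slopes occurs at $0$, and distinct points of the circle have distinct stabilizers in $H$. The first two conditions are modelled on \cite{g1}. From this we prove in Theorem \ref{alg} that the generation problem in $T$ is decidable. Unlike in $F$, the slope condition is needed. In fact, for each of the three conditions we exhibit a maximal subgroup of $T$ that fails that condition alone.

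Section \ref{prelim} collects preliminaries. Section \ref{comm} treats commensurators, Section \ref{generation} the generation problem, and Section \ref{maximal} Jones' subgroup and other maximal subgroups. We compose functions from right to left, which is opposite to the convention of \cite{nr}.

\section{Preliminaries on \texorpdfstring{$T$}{T}}\label{prelim}

\subsection{Elements of \texorpdfstring{$T$}{T} as maps of binary words}

Let $\Can=\{0,1\}^\N$. We say that $\xi\in\Can$ lies \emph{over} $x\in S^1$ if it is a binary expansion of $x$. Two sequences lie over a dyadic point, one for each side of it, and one lies over any other point. For a finite binary word $u$, the \emph{standard interval} $[u]$ is the image of $u\Can$ in $S^1$.

Tree diagrams make $T$ act on $\Can$ by replacing prefixes. We say that $g$ \emph{contains the branch} $u\to v$ if $g(u\xi)=v\xi$ for all $\xi\in\Can$. Any two nonempty words form a branch of some element of $T$.

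Let $H\le T$, and let $x$ be a point of $S^1$ or of $\Can$. We write $H_x$ for its stabilizer, and $H_x^0$ for the group of elements of $H$ that are the identity near $x$. If $\xi$ lies over $x$, then $H_\xi=H_x$, and the logarithm of the slope at $\xi$ embeds $H_\xi/H_\xi^0$ in $\Z$. The support of an element is the closure of the set of points that it moves. For an open arc $I$, we write $H_I$ for the group of elements of $H$ with support inside $I$.

We use these standard facts \cite{cfp}. The group $T$ is simple and finitely generated. If $I$ has distinct dyadic endpoints, then $T_I\cong[F,F]$ is infinite and simple. If $[u],[v]\subset I$, then some element of $T_I$ contains $u\to v$.

We also use three facts about orientation preserving homeomorphisms. The first two are elementary, and the third is \cite[Proposition 5.6]{ghys}.
\begin{enumerate}
\item[(O1)] If a group acts on an open interval with no common fixed point, then every orbit accumulates at both ends.
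\item[(O2)] If a homeomorphism of $S^1$ has a fixed point, then all its periodic points are fixed.
\item[(O3)] A group acting on $S^1$ with no finite orbit has a unique minimal nonempty closed invariant set, its \emph{minimal set}. This set has no isolated points and lies in the closure of every orbit.
\end{enumerate}

\subsection{The closure and the core of a subgroup}\label{core}

The \emph{closure} $C(H)$ consists of all $g\in T$ for which the circle can be cut at finitely many dyadic points so that $g$ agrees with an element of $H$ on each piece. By compactness, $g\in C(H)$ if and only if $g$ agrees with an element of $H$ near each point of $\Can$. The closure is a subgroup with the same orbits as $H$, both on $\Can$ and on $S^1$.

Two words $u,v$ have the same \emph{type} for $H$ if there is an $l$ such that, for every word $w$ of length $l$, some element of $H$ contains $uw\to vw$. This is an equivalence relation, and it is preserved when one letter is appended to both words. The word ``type'' is borrowed from \cite{bbqs}. By refining tree diagrams one sees that $C(H)=T$ if and only if all sufficiently long words have the same type. In that case all nonempty words do.

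For finitely generated $H$, Nikkel and Ren \cite[Section 4.1]{nr} compute from the generators a finite graph, the \emph{core} of $H$. It is decidable whether the core accepts a given element of $T$, and the accepted elements form a subgroup lying between $H$ and $C(H)$. This is all that we need about the core.

\subsection{Commensurators and quasiregular representations}\label{mackey}

The commensurator $\Comm(H)$ is the group of all $k\in T$ such that $H\cap kHk^{-1}$ has finite index in both $H$ and $kHk^{-1}$. We recall Mackey's argument \cite{mackey} relating it to $\ell^2(T/H)$.

The matrix of an operator commuting with $T$ is given by a function on the double cosets of $H$. Its rows and columns are square summable, so the function vanishes on double cosets outside $\Comm(H)$. Conversely, a double coset inside $\Comm(H)$ is a finite union of left cosets and of right cosets, so its indicator function gives a bounded operator. Hence the commutant is finite dimensional if and only if $[\Comm(H):H]$ is finite, and its dimension is then at most this index. Thus $\ell^2(T/H)$ is a finite sum of irreducibles exactly when the index is finite, and the index bounds the number of summands.

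\section{Commensurators of subgroups of \texorpdfstring{$T$}{T}}\label{comm}

For $H\le T$ put
\[ \iota(H)=[\Comm(H):\Comm(H)\cap C(H)]. \]
If $H$ is closed, this is the index of $H$ in its commensurator.

\subsection{Subgroups with no finite orbit}

\begin{thm}\label{bound}
Let $H\le T$ have no finite orbit, and let $\Lambda$ be its minimal set. Call a word $u$ \emph{essential} if the interior of $[u]$ meets $\Lambda$.
\begin{enumerate}
\item[(a)] $\iota(H)$ is at most the number of types of essential words.
\item[(b)] If $\Lambda=S^1$, then for every word $w$, $\iota(H)$ is at most the number of types of words ending in $w$.
\end{enumerate}
In particular, a closed subgroup with dense orbits is its own commensurator if, for some $w$, all words ending in $w$ have the same type.
\end{thm}

The proofs for $\vec F$ and $\vec T$ in \cite{gsa,nr} push points into an interval on which the commensurating element is understood. The next lemma is a general form of that idea.

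\begin{lem}\label{spread}
Let $H\le T$, and let $k\in\Comm(H)$ be the identity on an open arc $U$. Suppose that the orbit of $y\in S^1$ under every finite index subgroup of $H$ meets $U$. Then $k$ agrees with an element of $H$ near $y$.
\end{lem}
\begin{proof}
Choose $h\in H\cap k^{-1}Hk$ with $h(y)\in U$, and put $h_1=khk^{-1}\in H$. Near $y$ we have $kh=h$, and so $k=h_1^{-1}kh=h_1^{-1}h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
A normal subgroup of finite index in $H$ has no finite orbit. Its minimal set lies in $\Lambda$ and is $H$-invariant by uniqueness, so it equals $\Lambda$. Hence every finite index subgroup of $H$ has minimal set $\Lambda$, and $\Comm(H)$ preserves $\Lambda$. By (O3) and Lemma \ref{spread}, an element of $\Comm(H)$ that agrees with an element of $H$ near one point of $\Lambda$ belongs to $C(H)$.

Suppose that there are $n$ types of essential words, and let $k_0,\dots,k_n\in\Comm(H)$. The set $\Lambda$ is uncountable, so it contains a non-dyadic point $x$. Let $u$ be a prefix of the expansion of $x$ so long that each $k_i$ contains a branch $u\to v_i$. Each $v_i$ is essential, because $k_i(x)$ is a non-dyadic point of $\Lambda\cap[v_i]$. So $v_i$ and $v_j$ have the same type for some $i\ne j$. The element $k_jk_i^{-1}$ contains $v_i\to v_j$, and therefore agrees with an element of $H$ near $k_i(x)$. Thus $k_jk_i^{-1}\in C(H)$, which proves (a).

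For (b), let $n$ be the number of types of words ending in $w$. Repeat the argument with the branches $uw\to v_iw$ and a non-dyadic point of $[uw]$.
\end{proof}

In Section \ref{jonessec} we check that (b), with $w=0$, applies to $\vec T$, and that the bound in (b) is attained for every prime value.

\subsection{Finitely generated subgroups}

\begin{thm}\label{fg}
Let $H\le T$ be finitely generated. Then $\iota(H)$ is finite if and only if $H$ has only finitely many finite orbits on $S^1$. If $H$ has no finite orbit, then $\iota(H)$ is at most the total number of carets in the input and output trees of its generators.
\end{thm}

We first count the types that appear in Theorem \ref{bound}(a).

\begin{lem}\label{carets}
Let $H$ be finitely generated with no finite orbit. Then every essential word has the same type as the address of a caret in a tree of one of the generators.
\end{lem}
\begin{proof}
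Call $u$ \emph{rigid} if every $h\in H$ contains a branch starting at $u$, and write this branch as $u\to hu$. Then $hu$ is rigid, every extension $uw$ is rigid, and $h(uw)=(hu)w$.

Let $u$ be rigid with no rigid proper prefix. Then $hu$ has the same property, since $hu=vw$ with $v$ rigid gives $u=(h^{-1}v)w$. So either $hu=u$ and $h$ is the identity on $[u]$, or $[u]$ and $[hu]$ have disjoint interiors. Thus each orbit meets the interior of $[u]$ at most once. The minimal set has no isolated points and each of its orbits is dense in it, so $u$ is not essential. Every rigid word extends such a word $u$. Hence no rigid word is essential.

Now let $u$ be essential. Take a shortest product $g_n\cdots g_1$ of generators and their inverses that contains no branch starting at $u$. Then $g_{n-1}\cdots g_1$ contains a branch $u\to v$, and $g_n$ contains no branch starting at $v$. So $v$ has the same type as $u$, and it is a non-leaf vertex of the input tree of $g_n$.
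\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
Let $P$ be the union of the finite orbits. If $P$ is empty, apply Theorem \ref{bound} and Lemma \ref{carets}. Otherwise let $E$ be the stabilizer in $H$ of a point of $P$. It has finite index, so it is finitely generated. By (O2), $P$ is the set of common fixed points of $E$, and also of every finite index subgroup of $E$. In particular $P$ has finitely many connected components.

Suppose that $P$ is infinite. Then it contains an open arc $I$ with distinct dyadic endpoints. The infinite group $T_I$ commutes with $E$, so it lies in $\Comm(H)$. An element of $T_I\cap C(H)$ preserves every $H$-orbit. Every point of $I$ is then periodic for it, so it is trivial by (O2). Hence $\iota(H)$ is infinite.

Suppose that $P$ is finite. Commensurable groups have the same set of points with finite orbit, so $\Comm(H)$ preserves $P$. Let $\xi\in\Can$ lie over $P$. Some element of $E$ has slope different from $1$ at $\xi$, since otherwise the finitely many generators of $E$ would all fix some arc pointwise. So $ET_\xi^0$ has finite index in $T_\xi$. Therefore
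\[ K=\Comm(H)\cap\bigcap_{\xi\text{ over }P}ET^0_\xi \]
has finite index in $\Comm(H)$. It remains to show that $K\le C(H)$.

Let $k\in K$. By definition, $k$ agrees with an element of $E$ near every $\xi$ over $P$. Let $y$ lie in a component $(a,b)$ of $S^1\setminus P$, and choose $h\in E$ such that $h^{-1}k$ is the identity on an arc $U=(a,a')$. By (O1), the orbit of $y$ under any finite index subgroup of $H$ meets $U$. By Lemma \ref{spread}, $h^{-1}k$ agrees with an element of $H$ near $y$, and so does $k$. Thus $k\in C(H)$.
\end{proof}

Section \ref{mackey} now gives the following.

\begin{cor}\label{reps}
For a finitely generated closed subgroup $H\le T$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H$ has finite index in its commensurator in $T$.
\item[(b)] $\ell^2(T/H)$ is a finite direct sum of irreducible representations.
\item[(c)] $H$ has only finitely many finite orbits on the circle.
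\end{enumerate}
\end{cor}

Both hypotheses are needed. The group $[F,F]$ is closed, and the group $\{f\in F: f'(0^+)f'(1^-)=1\}$ is finitely generated \cite[Example 5.2]{g3}. Each has just one finite orbit, and each is normal of infinite index in $F$.

\section{The generation problem in \texorpdfstring{$T$}{T}}\label{generation}

\subsection{A criterion for generation}

\begin{thm}\label{gen}
A subgroup $H\le T$ equals $T$ if and only if the following conditions hold.
\begin{enumerate}
\item[(G1)] $C(H)=T$.
\item[(G2)] Some element of $H$ fixes $0$, and has slope $1$ on the left of $0$ and slope $2$ on the right.
\item[(G3)] Distinct points of $S^1$ have distinct stabilizers in $H$.
\end{enumerate}
\end{thm}

Note that each condition passes from a subgroup to any larger subgroup. The proof takes four lemmas. Say that $H$ is \emph{locally $T$} if, for all $g\in T$ and $x\in S^1$, some element of $H$ agrees with $g$ on a neighbourhood of $x$ in $S^1$.

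\begin{lem}\label{local}
If $H$ satisfies (G1) and (G2), then $H$ is locally $T$.
\end{lem}
\begin{proof}
For non-dyadic $x$ this follows from (G1). Let $x$ be dyadic. By (G1), some $h\in H$ agrees with $g$ on the left of $x$, and $x$ is in the $H$-orbit of $0$. So a conjugate $z\in H$ of the element in (G2) fixes $x$ with left slope $1$ and right slope $2$. Then $hz^n$ agrees with $g$ near $x$ for some $n\in\Z$.
\end{proof}

The next lemma upgrades (G3) to a stronger separation property.

\begin{lem}\label{twins}
Let $H$ be locally $T$, and suppose that $H_x^0\le H_y$ for two distinct points $x,y\in S^1$. Then (G3) fails.
\end{lem}
\begin{proof}
We first arrange that $H_\zeta^0\le H_y$ for some $\zeta$ over $x$. This already holds if $x$ is not dyadic. If $x$ is dyadic, let $\zeta$ be its expansion ending in ones, and let $z\in H_x$ have left slope $1$ and right slope $2$. Then $H^0_\zeta=\gen{H_x^0,z}$. The points $z^n(y)$, $n\ge0$, converge to a fixed point $y'$ of $z$, and $y'\ne x$ because of the slopes of $z$. Since $z$ normalizes $H_x^0$, this group fixes every $z^n(y)$, and so fixes $y'$. Replace $y$ by $y'$.

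Next consider $A=\{\xi\in\Can: H^0_\xi\le H_y\}$. It is closed and $H_y$-invariant, and its image $\bar A\subseteq S^1$ contains $x$ and $y$. The group $H$ has dense orbits and contains a nontrivial element that is the identity on an arc. Some conjugate of this element moves $y$, so $\bar A\ne S^1$. Let $(c,d)$ be a component of $S^1\setminus\bar A$. Then $c\neq d$. Choose $\xi,\eta\in A$ over $c,d$ respectively. The group $H_\xi^0$ lies in $H_y$, so it preserves $\bar A$. It fixes $c$, and hence it fixes $d$. The same reasoning applies to $\eta$, so
\begin{equation}\label{linked}
H_\xi^0\le H_\eta\qquad\text{and}\qquad H_\eta^0\le H_\xi .
\end{equation}

If $H_c=H_d$ we are done. By the symmetry of \eqref{linked} we may assume that $H_c$ does not fix $d$. Then $H_\xi/H_\xi^0$ is infinite cyclic. Choose $h\in H_c$ that represents a generator and has slope greater than $1$ on both sides of $c$. If $c$ is not dyadic, the two slopes agree automatically. If $c$ is dyadic, we can take both slopes to be $2$, since $H$ is locally $T$.

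The element $h$ moves $d$, and the points $h^n(d)$ converge monotonically to a fixed point $d'\ne c$ of $h$. The sequences $h^n(\eta)$ converge to some $\eta'$ over $d'$, and $h\notin H^0_{\eta'}$ because $h$ moves all of them. Conjugating \eqref{linked} by $h^n$ shows that it holds for $\xi$ and $h^n(\eta)$. Passing to the limit, it holds for $\xi$ and $\eta'$. Therefore
\[ \gen{H^0_{\eta'},h}\ \le\ H_c=\gen{H^0_\xi,h}\ \le\ H_{d'} . \]
The group on the left has finite index in $H_{d'}$, since $H_{d'}/H^0_{\eta'}$ is cyclic. So the $H_{d'}$-orbit of $c$ is finite, and $H_{d'}$ fixes $c$ by (O2). Thus $H_c=H_{d'}$.
\end{proof}

As in \cite{bmrt}, call $H$ \emph{locally moving} if, for every open arc $I$, the group $H_I$ has no common fixed point in $I$.

\begin{lem}\label{moving}
Suppose that for all distinct $x,y\in S^1$ some element of $H_x^0$ moves $y$. Then $H$ is locally moving.
\end{lem}
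\begin{proof}
Fix $y$, and identify $S^1\setminus\{y\}$ with $\R$. The group $G=H_y^0$ acts on $\R$ with no common fixed point, and each of its elements has compact support. Call a compact interval $J\subset\R$, possibly a single point, \emph{blocking} if every element of $H$ that is the identity near $J$ fixes $y$. We must show that no interval is blocking.

By hypothesis, no single point is blocking. The family of blocking intervals is closed under enlargement, under limits, and under the action of $G$. Suppose that it is nonempty. By (O1) it has members arbitrarily far to the right, so we can define
\[ m(t)=\min\{t'\ge t: [t,t']\text{ is blocking}\}\qquad(t\in\R). \]
The function $m$ is nondecreasing, commutes with $G$, and satisfies $m(t)>t$. Moreover $m^n(t)\to\infty$ for every $t$, since otherwise the blocking intervals $[m^n(t),m^{n+1}(t)]$ would converge to a point.

Let $t\in\R$ and $g\in G$. Choose $t_0\le t$ fixed by $g$, and $n$ with $m^n(t_0)\le t<m^{n+1}(t_0)$. Then $g$ fixes $m^{n+1}(t_0)$, so
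\[ g(t)<m^{n+1}(t_0)\le m(t). \]
Thus the $G$-orbit of $t$ is bounded above, contradicting (O1).
\end{proof}

The last lemma gradually lengthens an interval on which $H$ imitates a given element. Golan used this strategy for $F$ in \cite{g1}.

\begin{lem}\label{glue}
If $H$ is locally $T$ and locally moving, then $H=T$.
\end{lem}
\begin{proof}
Let $I=(a,b)$ have distinct dyadic endpoints, and let $g\in T_I$. We claim that some element of $H$ agrees with $g$ on $[a,b]$. Let $t$ be the supremum of all $t'\in[a,b]$ such that some element of $H$ agrees with $g$ on $[a,t']$. Then $t>a$.

Choose $h_0\in H$ that agrees with $g$ on an open arc $U$ containing $t$ but not $a$. The element $g_1=h_0^{-1}g$ is the identity on $U$, so it commutes with $H_U$. Choose $k\in H_U$ moving $t$ to the right, and $t'\in U$ with $t'<t<k(t')$. Some $h_1\in H$ agrees with $g_1$ on $[a,t']$. Then $kh_1k^{-1}$ agrees with $kg_1k^{-1}=g_1$ on $[a,k(t')]$. So $h_0kh_1k^{-1}$ agrees with $g$ from $a$ to a point beyond $t$. This forces $t=b$ and proves the claim.

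If $h\in H$ agrees with $g$ on $[a,b]$, then $gkg^{-1}=hkh^{-1}\in H$ for every $k\in H_I$. So $H_I$ is a nontrivial normal subgroup of the simple group $T_I$, and $T_I\le H$. The groups $T_I$ generate a nontrivial normal subgroup of the simple group $T$. Hence $H=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Clearly $T$ satisfies the three conditions. If $H$ satisfies them, then it is locally $T$ by Lemma \ref{local}, and locally moving by Lemmas \ref{twins} and \ref{moving}. Lemma \ref{glue} gives $H=T$.
\end{proof}

\subsection{The generation problem is decidable}

\begin{thm}\label{alg}
There is an algorithm that decides whether a given finite set of tree diagrams generates $T$.
\end{thm}

We use two classical results. By Parikh's theorem \cite{parikh}, the set of vectors of letter counts of the words in a context-free language is a computable finite union of sets $v_0+\N v_1+\dots+\N v_r$. By Rabin's theorem \cite{rabin}, satisfiability is decidable for first order sentences with equality, unary predicates and one unary function symbol; see also \cite{bgg}.

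Let $S$ be the given set together with its inverses, and let $H=\gen S$. For all large $l$, each $g\in S$ contains a branch starting at each word $w$ of length $l$. We write this branch as $w\to g[w]$.

\begin{lem}\label{slopes}
It is decidable whether $H$ satisfies (G2).
\end{lem}
\begin{proof}
Consider a pushdown automaton whose stack holds the binary expansion of a dyadic point of $[0,1)$, with the first digit on top and no trailing zeros. It starts at the point $0$, and accepts when it is at $0$. On reading a letter $(g,i,j)$ with $g\in S$, it checks that $g$ has left slope $2^i$ and right slope $2^j$ at the current point, and replaces the point by its image. Only finitely many letters can occur.

If the expansion has more than $l$ digits, its prefix $w$ of length $l$ determines both slopes, and the move replaces $w$ by $g[w]$. There are only finitely many other points. So the automaton can be constructed from $S$.

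Add up the pairs $(i,j)$ along each accepted word. By the chain rule, the sums form the group $L\le\Z^2$ of pairs of logarithms of slopes at $0$ of elements of $H\cap F$. By Parikh's theorem we can write $L$ as a finite union of sets $v_0+\N v_1+\dots+\N v_r$. Since $L$ is a group, the vectors that appear generate it. So we can test whether $(0,1)\in L$.
\end{proof}

Condition (G3) concerns uncountably many pairs of points. We detect its failure by describing an orbit of $H$ that has two different equivariant maps to $\Can$.

\begin{lem}\label{sentences}
Suppose that $H$ satisfies (G1). One can compute an integer $l_0$ and sentences $\Phi_l$, $l\ge l_0$, of the kind in Rabin's theorem, with the following properties.
\begin{enumerate}
\item[(a)] If some $\Phi_l$ is satisfiable, then $H\ne T$.
\item[(b)] If (G3) fails, then some $\Phi_l$ is satisfiable.
\end{enumerate}
\end{lem}
\begin{proof}
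By (G1), for all large $l$ and every word $w=w_1\dots w_l$, some $h_w\in H$ contains $w\to w_2\dots w_l$. By searching through $H$, find an $l_0$ for which such elements exist and the words $g[w]$ are defined. The elements found for $l_0$ also serve for every $l\ge l_0$.

The sentence $\Phi_l$ speaks of a set $X$, a function $\sigma\colon X\to X$, and two colourings $\epsilon\colon X\to\{0,1\}$ and $\omega\colon X\to\{0,1\}^l$, encoded by unary predicates. It is the conjunction of three statements.
\begin{enumerate}
\item[(A1)] For all $v\in X$ and $i\in\{0,1\}$ there is exactly one $v'$ with $\sigma(v')=v$ and $\epsilon(v')=i$.
\end{enumerate}
Write $v'=i\cdot v$, and extend this notation to words by $(iu)\cdot v=i\cdot(u\cdot v)$. For each $n$, every element of $X$ is uniquely of the form $u\cdot v$ with $|u|=n$. If $g\in T$ contains $u\to u'$, put $g(u\cdot v)=u'\cdot v$. This rule respects refinement and composition of branches, so it defines an action of $T$ on $X$. A tree diagram for $g$ gives a first order definition of its action. Now put
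\[ \tau(v)=h_{\omega(v)}(v),\qquad \alpha(v)=\epsilon(v)\,\epsilon(\sigma v)\,\epsilon(\sigma^2v)\cdots\in\Can, \]
and let $\beta(v)\in\Can$ be the sequence of first letters of $\omega(v),\omega(\tau v),\omega(\tau^2v),\dots$. The map $\tau$ is first order definable, and so are the prefixes of $\alpha(v)$ and $\beta(v)$ of any fixed length. Hence the remaining two statements are also first order.
\begin{enumerate}
\item[(A2)] For all $v\in X$ and $g\in S$, with $w=\omega(v)$ and $u=g[w]$, the sequence $\beta(v)$ begins with $w$, the sequence $\beta(gv)$ begins with $u$, and $\tau^l(v)=\tau^{|u|}(gv)$.
\item[(A3)] For some $v\in X$, the prefixes of length $l$ of $\alpha(v)$ and $\beta(v)$ define disjoint standard intervals in $S^1$.
\end{enumerate}

(a) In a model, (A2) gives $\beta(v)=w\beta(\tau^lv)$ and $\beta(gv)=u\beta(\tau^lv)=g\beta(v)$. So $\beta$ is $H$-equivariant. Let $v$ be as in (A3), and let $\alpha(v)$ and $\beta(v)$ lie over $x$ and $y$. Then $x\ne y$. An element of $H_x^0$ contains $u\to u$ for some prefix $u$ of $\alpha(v)$. So it fixes $v$, and therefore it fixes $y$. Since $T^0_x$ does not fix $y$, we have $H\ne T$.

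(b) Let $H_x=H_y$ with $x\ne y$, and choose $\xi,\eta$ over $x,y$. Let $X=H\xi$. By (G1), this is the set of all sequences that share a tail with $\xi$. Let $\sigma$ delete the first letter, and let $\epsilon$ be the first letter. Then (A1) holds, the action of $T$ on $X$ is the usual one, and $\alpha$ is the inclusion.

Since $H_\xi=H_\eta$, the formula $b(h\xi)=h\eta$ defines an injective $H$-equivariant map $b\colon X\to\Can$. Let $\omega(v)$ be the prefix of length $l$ of $b(v)$. Then $b(\tau v)$ is $b(v)$ with its first letter deleted, so $\beta=b$. The first two assertions of (A2) follow. The elements $\tau^l(v)$ and $\tau^{|u|}(gv)$ have the same image under $b$, so they are equal. Finally, (A3) holds with $v=\xi$ once $l$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Fix a finite generating set of $T$, and compute the core of $H$. If the core rejects one of the generators of $T$, then $H\ne T$. Otherwise (G1) holds, by Section \ref{core}. Test (G2) by Lemma \ref{slopes}. If it fails, then $H\ne T$.

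If (G1) and (G2) both hold, run two searches in parallel. The first looks for expressions of the generators of $T$ as products of elements of $S$. The second uses Rabin's theorem to look for a satisfiable $\Phi_l$. If $H=T$, the first search succeeds, and the second does not by Lemma \ref{sentences}(a). If $H\ne T$, the first cannot succeed. In this case (G3) fails by Theorem \ref{gen}, so the second succeeds by Lemma \ref{sentences}(b).
\end{proof}

\section{Jones' subgroup \texorpdfstring{$\vec T$}{of T} and other maximal subgroups}\label{maximal}

\subsection{\texorpdfstring{$\vec T$}{Jones' subgroup} is maximal in \texorpdfstring{$T$}{T}}\label{jonessec}

Fix a prime $p$. For a dyadic point $x\in[0,1)$, let $s(x)\in\Z/p$ be the sum of the digits of its finite binary expansion. Define
\[ \vec T_p=\{g\in T: s(g(x))-s(x)\text{ is the same for all dyadic }x\}. \]
By \cite[Section 3.3]{nr}, $\vec T_2=\vec T$. Subgroups of $F$ defined by digit sums modulo $p$ were studied in \cite{gsa,g2}. The subgroup $\vec T_p$ is proper, since some element of $F$ sends $3/4$ to $7/8$. It is closed, since adjacent pieces of a dyadic subdivision share a dyadic endpoint.

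\begin{thm}\label{jones}
Let $N$ be a nontrivial normal subgroup of $\vec T_p$, and let $f\in T\setminus\vec T_p$. Then $\gen{N,f}=T$. In particular $\vec T_p$ is maximal, and it contains every proper subgroup of $T$ that meets it in a subgroup of finite index in $\vec T_p$.
\end{thm}

The \emph{label} of a closed arc $[a,b]$ with distinct dyadic endpoints is $(s(a),s(b))$, and the label of a nonempty word $u$ is the label of $[u]$. If $u$ has label $(i,j)$, then
\begin{equation}\label{children}
u0\text{ has label }(i,i+1),\qquad u1\text{ has label }(i+1,j).
\end{equation}
So every label occurs among the words $u1^k01^m$. If $v$ has label $(i',j')$, then the branch $u\to v$ adds $j'-j$ to $s$ at the right endpoint of $[u]$, and adds $i'-i$ at every other dyadic point of $[u]$.

We need a supply of elements of $\vec T_p$. For $p=2$, the subdivision below is that of \cite[Lemma 2]{nr}.

\begin{lem}\label{labels}
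If two arcs have labels $(i,j)$ and $(i+c,j+c)$, then there is an orientation preserving homeomorphism from the first onto the second that consists of finitely many branches and adds $c$ to $s$ at every dyadic point.
\end{lem}
\begin{proof}
Call a standard interval a \emph{step} if its label has the form $(t,t+1)$. If $u$ has label $(t,t+d)$ with an integer $d\ge2$, then the words $u0,u10,\dots,u1^{d-2}0,u1^{d-1}$ cut $[u]$ into $d$ steps. So both arcs can be cut into steps, and the two numbers of steps are congruent to $j-i$ modulo $p$. Taking $d=p+1$ replaces one step by $p+1$ steps, so we can make the two numbers equal. Now map the steps to one another in order.
\end{proof}

Apply the lemma to $[u0]$ and $[v0]$, and to the two complementary arcs. This shows that $\vec T_p$ has an element containing $u0\to v0$, for all $u$ and $v$. In the same way, any standard interval other than the whole circle can be moved into any other, so all orbits are dense. Theorem \ref{bound}(b) with $w=0$ now shows that $\vec T_p$ is its own commensurator. For $p=2$ this is \cite[Corollary 5]{nr}.

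The elements that preserve $s$ form a closed subgroup of index $p$ in $\vec T_p$. It has dense orbits and exactly $p$ types of words ending in $0$, so it attains the bound in Theorem \ref{bound}(b).

\begin{proof}[Proof of Theorem \ref{jones}]
Let $I$ be an open arc that is not dense in $S^1$, and let $g\in\vec T_p$ be supported in $I$. We first show that some element of $N$ agrees with $g$ on $I$. Take $n\in N\setminus\{1\}$ and an arc $J$ disjoint from $n(J)$. Enlarge $I$ to a closed arc with distinct dyadic endpoints, and choose a standard interval in $J$ with the same label. By Lemma \ref{labels}, applied to these arcs and to the complementary arcs, some element of $\vec T_p$ maps $I$ into $J$. So after conjugating $n$ we may assume that $I$ and $n(I)$ are disjoint. Then $gng^{-1}n^{-1}\in N$ agrees with $g$ on $I$.

If $[u],[v]\subset I$ have the same label, then Lemma \ref{labels} gives an element of $\vec T_p$ that is supported in $I$ and contains $u\to v$. So words of length at least $3$ with the same label have the same type for $N$. We now check the conditions of Theorem \ref{gen} for $K=\gen{N,f}$.

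For (G2), the words $000$ and $00$ have the same label. By Lemma \ref{labels}, some element of $\vec T_p$ contains $000\to00$ and is the identity outside $[0,1/2]$. An element of $N$ agrees with it near $0$.

For (G3), let $x\ne y$, and choose $I$ containing both. Choose an open arc $I'\subset I$ containing $y$ but not $x$, and disjoint intervals $[u],[v]\subset I'$ with the same label and with $y\in[u]$. Some element of $\vec T_p$ supported in $I'$ contains $u\to v$. An element of $N$ that agrees with it on $I$ fixes $x$ and moves $y$.

For (G1), write $(i,j)\approx(i',j')$ if words of length at least $3$ with these labels have the same type for $K$. Take a tree diagram for $f$ in which all leaves have depth at least $3$. The function $s(f(x))-s(x)$ is constant on the dyadic points of each leaf interval, right endpoint excluded, but it is not constant on the circle. So on some leaf interval it takes a value $a\ne0$ at the left endpoint and a value $b\ne a$ at the right endpoint. This gives $(i,j)\approx(i+a,j+b)$ for some $i,j$. Appending ones and using \eqref{children}, we get
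\begin{equation}\label{shift}
(t,j)\approx(t+a,j+b)\qquad\text{for all }t\in\Z/p.
\end{equation}
Appending a zero and then more ones, we get $(t',t+1)\approx(t'+a,t+1+a)$ for all $t,t'$. Since $a$ generates $\Z/p$, the class of a label depends only on the difference of its two entries. By \eqref{shift}, the differences $d$ and $d+b-a$ give the same class for every $d$. Since $b-a$ also generates $\Z/p$, there is only one class. Hence $C(K)=T$.

Thus $K=T$. The last assertion follows because every finite index subgroup of the infinite group $\vec T_p$ contains a nontrivial normal subgroup.
\end{proof}

\subsection{Maximal subgroups that are not closed}

The group $\vec T_p$ satisfies (G2) and (G3) but not (G1). We now find maximal subgroups that fail only (G2) or only (G3). Their closure is $T$. By \cite{g2}, no maximal subgroup of infinite index in $F$ behaves in this way.

For the first family we use Thurston's projective model \cite[Section 7]{cfp}. There is a homeomorphism $\R\cup\{\infty\}\to S^1$, taking rational points to dyadic points, that identifies $T$ with the group of piecewise $\PSL$ homeomorphisms with rational breakpoints. For rational $x$, including $\infty$, let $P_x$ be the generator of the stabilizer of $x$ in $\PSL$ that moves points in the positive direction. If $g_-$ and $g_+$ are the pieces of $g\in T$ on the left and right of $x$, define $j(g,x)\in\Z$ by $g_-^{-1}g_+=P_x^{\,j(g,x)}$. Then $j(gh,x)=j(g,h(x))+j(h,x)$, so
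\[ M_p=\{g\in T: p\text{ divides }j(g,x)\text{ for all rational }x\} \]
is a subgroup containing $\PSL$.

\begin{prop}\label{modular}
For every prime $p$, the subgroup $M_p$ is maximal in $T$. It satisfies (G1) and (G3) but not (G2).
\end{prop}
\begin{proof}
Condition (G1) holds already for $\PSL$. Let $o$ be the rational point corresponding to $0\in S^1$. The germs on the right of $o$ of elements of $T_o$ form a cyclic group, whose expanding generator is the germ of $P_o$. So (G2) asks for an element with pieces $g_-=1$ and $g_+=P_o$ at $o$. There is none in $M_p$.

For (G3), put $A(t)=t/(1-pt)$, so that $A=P_0^{\,p}$, and define
\[ e(t)=\begin{cases} t& t\in[0,p],\\ A(t-p)+p& t\in[p,p+\frac1p],\\ A(t-p)& t\in[p+\frac1p,\infty],\\ A(t)& t\in[-\infty,0].\end{cases} \]
The four pieces have images $[0,p]$, $[p,\infty]$, $[-\infty,-\frac1p]$ and $[-\frac1p,0]$, and $j(e,x)=\pm p$ at each breakpoint. So $e\in M_p$, and its fixed set is exactly $[0,p]$. Conjugating by a translation gives $e_1\in M_p$ with fixed set $[1-p,1]$.

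Let $x\neq y$. The images of $[0,1]$ under $\PSL$ are the Farey arcs, and arbitrarily short ones contain $x$. So after applying an element of $\PSL$ we may assume that $x\in[0,1]$ and $y\notin[0,1]$. Then one of $e$ and $e_1$ fixes $x$ and moves $y$.

Finally, let $K$ properly contain $M_p$. Choose $g\in K$ and $x$ such that $p$ does not divide $j=j(g,x)$. Conjugating $g_-^{-1}g$ by an element of $\PSL$, we get an element of $K$ with pieces $1$ and $P_o^{\,j}$ at $o$. In the same way, $e$ gives an element with pieces $1$ and $P_o^{\,p}$. A product of powers of these two elements shows that $K$ satisfies (G2). So $K=T$ by Theorem \ref{gen}.
\end{proof}

The second family is analogous to the centralizer of the transposition $(0\ 1)$ in $V$, whose maximality was observed by Hyde and recorded in \cite{bbqs}.

\begin{prop}\label{centralizer}
The centralizer $Z$ of an element $r\in T$ of prime order $p$ is maximal in $T$. It satisfies (G1) and (G2) but not (G3).
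\end{prop}
\begin{proof}
The points $x$ and $r(x)$ have the same stabilizer in $Z$, so (G3) fails and $Z\ne T$. By (O2), $\gen r$ acts freely. So for every sufficiently short open arc $I$, the arcs $r^i(I)$, $0\le i<p$, are disjoint. For $g\in T_I$, the product $\hat g=\prod_i r^igr^{-i}$ then lies in $Z$ and agrees with $g$ on $I$. This gives (G2). It also shows that words whose intervals lie in one short arc have the same type. Going around the circle with overlapping short arcs, we see that all long words have the same type, which is (G1).

Let $Z\le K\ne T$, and put $Y=\{(x,y):x\ne y,\ K_x^0\le K_y\}$. This set is $K$-invariant and is closed in the space of pairs of distinct points. It is nonempty, because $K$ fails (G3) by Theorem \ref{gen}. If $y$ is not in the $\gen r$-orbit of $x$, then a suitable $\hat g$ is the identity near $x$ and moves $y$. So $Y$ lies in the union of the graphs of $r,\dots,r^{p-1}$.

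The orbits of $Z$ are dense, so each of the closed $Z$-invariant sets $\{x:(x,r^i(x))\in Y\}$ is empty or is all of $S^1$. The cyclic order of $x,r(x),\dots,r^{p-1}(x)$ does not depend on $x$. Hence there is an $i$ such that, for every $x$, the point $r^i(x)$ is the first point $y$ after $x$ with $(x,y)\in Y$. As $K$ preserves $Y$ and the orientation, it commutes with $r^i$, which generates $\gen r$. So $K=Z$.
\end{proof}

Le Boudec and Wesolek \cite{lw} proved that a proper subgroup of $T$ with commensurator $T$ is finite. So $M_p$ and $Z$ are also their own commensurators, and their quasiregular representations are irreducible.

Theorem \ref{gen} shows that every maximal subgroup is of one of the three kinds that we have now seen.

\begin{cor}\label{three}
Every maximal subgroup $M$ of $T$ is of one of the following kinds, and each kind occurs.
\begin{enumerate}
\item[(a)] $M$ is closed.
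\item[(b)] $C(M)=T$, and there are a prime $p$, a nonzero $c\in\Z/p$, and a function $\phi$ from the dyadic points to $\Z/p$, such that $M$ consists of all $g\in T$ satisfying
\[ \log_2g'(x^+)-c\log_2g'(x^-)\equiv\phi(g(x))-\phi(x)\pmod p \]
for all dyadic $x$.
\item[(c)] $M$ is locally $T$, and it consists of all elements of $T$ that commute with a certain fixed point free bijection from one $T$-orbit in $S^1$ onto another, possibly the same one.
\end{enumerate}
\end{cor}
\begin{proof}
If (G1) fails, then $M=C(M)$ by maximality.

Suppose that (G1) holds and (G2) fails. The pairs of logarithms of slopes at $0$ of elements of $M\cap F$ form a proper subgroup $L$ of $\Z^2$, which projects onto both factors by (G1). So $L$ is killed by a nonzero homomorphism to some $\Z/p$, and both coefficients of this homomorphism are nonzero. After scaling, it is $(i,j)\mapsto j-ci$. Let $\kappa(g,x)\in\Z/p$ be the left side of the congruence in (b). By the chain rule, $\kappa(gh,x)=\kappa(g,h(x))+\kappa(h,x)$. Since $M$ is transitive on the dyadic points, the formula $\phi(h(0))=\kappa(h,0)$, $h\in M$, gives a well defined function $\phi$, and every element of $M$ satisfies the congruence. The elements of $T$ that satisfy it form a subgroup that fails (G2). By maximality, this subgroup is $M$.

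If (G1) and (G2) hold, then $M$ is locally $T$ by Lemma \ref{local}, and $M_x=M_y$ for some $x\ne y$ by Theorem \ref{gen}. The map $h(x)\mapsto h(y)$, $h\in M$, is a fixed point free bijection from $Tx$ onto $Ty$. The elements of $T$ that commute with it form a subgroup containing $M$. This subgroup is proper because $T_x\ne T_y$, so it equals $M$.

The three cases occur by Theorem \ref{jones} and Propositions \ref{modular} and \ref{centralizer}.
\end{proof}

We do not determine which of the subgroups described in Corollary \ref{three} are maximal, nor exactly when the finite index in Corollary \ref{reps} equals one.

\end{document}
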